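\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\DeclareMathOperator{\adj}{adj}
\newcommand{\clo}{\mathcal{O}}

\title{EW-tableaux beyond Ferrers diagrams:\\ permutation models for acyclic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
EW-tableaux encode the acyclic orientations of a Ferrers graph that have a given unique sink. Selig, Smith and Steingr\'imsson gave a bijection from these tableaux to permutations with prescribed descent bottoms, that is, to cyclic permutations obeying a rule about which letter may follow which. We determine all graphs that have such a rule, valid for the graph and its induced subgraphs. They are the graphs whose pairs of vertices at distance two can be oriented coherently, and also the graphs whose multivariate independence polynomial has the form $\det(I+XA)$ over some field. They can be recognized in polynomial time, and they include all cocomparability, distance-hereditary and directed path graphs.

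We also determine all the rules. A rule counts correctly if and only if the sets that carry a cycle are exactly the connected sets. One explicit map, which on Ferrers graphs is the inverse of the bijection of Selig, Smith and Steingr\'imsson, is a bijection for every such rule and every choice of sink. As consequences we characterize the diagrams whose EW-tableaux have a permutation model, and encode the minimal recurrent configurations of the Abelian sandpile model on all these graphs.
\end{abstract}

\section{Introduction and preliminaries}\label{sec-intro}

The subject of this paper is the correspondence between acyclic orientations and restricted permutations that was discovered for Ferrers graphs by Ehrenborg and van Willigenburg~\cite{EW} and made bijective by Selig, Smith and Steingr\'imsson~\cite{SSS}. We find the exact class of graphs to which it extends, and we extend the bijection to that whole class.

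Graphs are finite and simple. For a graph $G$ with vertex set $V$ we write $N(v)$ for the set of neighbors of $v$ and $N[v]=N(v)\cup\{v\}$. A nonempty set $S\subseteq V$ is \emph{connected} if the induced subgraph $G[S]$ is. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{long hole} is an induced cycle of length at least five. Let $\kappa(S)$ be the number of acyclic orientations of $G[S]$ whose only sink is a given vertex of $S$. Greene and Zaslavsky~\cite[Thm.~7.3]{GZ} showed that $(-1)^{|S|-1}\kappa(S)$ is the linear coefficient of the chromatic polynomial of $G[S]$, so the choice of sink is immaterial. Note that $\kappa(S)>0$ exactly when $S$ is connected, and that $\kappa(S)=1$ if $G[S]$ is a tree.

Label the rows and columns of a Ferrers diagram $F$ by $0,1,\ldots,n$ along its southeast border, starting with the top row. The \emph{Ferrers graph} of $F$ joins a row $r$ to a column $c$ when they share a cell, which happens when $r<c$. A 0/1-filling of $F$ orients this graph, a $0$ directing an edge from row to column and a $1$ from column to row. The \emph{EW-tableaux} of shape $F$ are the fillings that give acyclic orientations with unique sink $0$. The \emph{descent bottoms} of a permutation $a_1a_2\ldots a_n$ are the letters $a_{i+1}$ with $a_i>a_{i+1}$.

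\begin{theorem}[{\cite[Section 2]{SSS}}]\label{thm-sss}
There is a bijection $\Psi$ from the EW-tableaux of shape $F$ to the permutations of $\{1,\ldots,n\}$ whose descent bottoms are the nonzero row labels of $F$. Below the top row, the cell in row $r$ and column $c$ of a tableau contains a $1$ if and only if $r$ precedes $c$ in its image.
\end{theorem}

A variant of Foata's fundamental transformation turns descent bottoms into excedance positions, which gives the form of the result in~\cite{EW}. If we close the permutation into the cycle $(0,a_1,\ldots,a_n)$, the condition in Theorem~\ref{thm-sss} says that every pair of consecutive letters belongs to
\begin{equation}\label{eq-BF}
B_F=\{(u,v): v\text{ is a row and }u\ge v\}\cup\{(u,v): v\text{ is a column and }u\le v\}.
\end{equation}
The same rule continues to work when rows and columns are deleted. This leads to our main definition.

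\begin{definition}\label{def-model}
A \emph{board} is a set $B\subseteq V\times V$ of \emph{arcs}, which we identify with its 0/1-matrix. A \emph{cycle on $B$ with support $S$} is a cyclic permutation $\sigma$ of $S$ such that $(v,\sigma(v))\in B$ for all $v\in S$. The board is a \emph{permutation model}, or simply a \emph{model}, for $G$ if for every nonempty $S\subseteq V$ there are exactly $\kappa(S)$ cycles on $B$ with support $S$.
\end{definition}

Taking $|S|\le2$ shows that a model is \emph{compatible} with $G$: it contains all loops $(v,v)$, and for $u\ne v$ it contains both $(u,v)$ and $(v,u)$ if and only if $uv$ is an edge. Transposes of models are models, and the restriction of a model to $S$ is a model for $G[S]$.

Two families of models have been studied before. The first is \eqref{eq-BF}, whose transpose defines the D-permutations of Lazar and Wachs~\cite{LW}. The second consists of the \emph{boards of posets}, $\{(u,v): v\not<u\}$. Such a board is a model for the incomparability graph of the poset, and the graphs arising in this way are the \emph{cocomparability graphs}. This follows from work of Chung and Graham~\cite{ChG}, Chow~\cite{Chow} and Stanley~\cite{St96}, and Wiseman~\cite{Wis} gave bijections for it. Ferrers graphs are cocomparability graphs. So are the permutation graphs, to which the results of~\cite{SSS} were extended in~\cite{DSSS}, and whose acyclic orientations were counted by rook placements by Lewis, Morales and Hultman~\cite{LM}. In trace theory, Diekert~\cite{Die} and Choffrut and Goldwurm~\cite{CG} showed that cocomparability is exactly the condition for certain noncommutative M\"obius and determinantal identities.

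One might therefore expect that only cocomparability graphs have models. This is false, and the correct condition is as follows.

\begin{definition}\label{def-pol}
A \emph{polarization} $\prec$ of $G$ chooses one of $u\prec w$ and $w\prec u$ for each pair $\{u,w\}$ of vertices at distance exactly two. It is \emph{coherent} if there are no anticomplete connected sets $U,W$ with vertices $u,u'\in U$ and $w,w'\in W$ such that $u\prec w$ and $w'\prec u'$. A \emph{directed triangle} is a triple with $u\prec v\prec w\prec u$.
\end{definition}

Coherence is a weakening of the forcing rule that Gallai~\cite{Gal} used to characterize comparability graphs, in that pairs at distance three or more are not oriented at all. For a $V\times V$ matrix $A$ let $A_S$ be its principal submatrix on $S$. Let $\iota(S)$ be $1$ if $S$ is an independent set and $0$ otherwise.

\begin{theorem}\label{thm-graphs}
The following are equivalent for a graph $G$.
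\begin{enumerate}
\item $G$ has a permutation model.
\item There is a matrix $A$ over some field with $\det A_S=\iota(S)$ for all $S\subseteq V$.
\item $G$ has a coherent polarization.
\end{enumerate}
These conditions can be tested, and a model found when one exists, in polynomial time.
\end{theorem}

Condition 2 says that the multivariate independence polynomial of $G$ equals $\det(I+XA)$, where $X$ is the diagonal matrix of the variables. Al Ahmadieh and Vinzant~\cite{AV} give an algebraic criterion for a general multiaffine polynomial to be of this form, and Theorem~\ref{thm-graphs} gives a combinatorial one for independence polynomials.

Our second theorem describes the models themselves and extends Theorem~\ref{thm-sss} to all of them. It refers to a map $\Theta_r$, given in Definition~\ref{def-theta}, and to two conditions on a board $B$:
\begin{itemize}
\item[(C1)] The support of every cycle on $B$ is connected.
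\item[(C2)] The vertex set of every induced path of $G$ is the support of a cycle on $B$.
\end{itemize}

\begin{theorem}\label{thm-boards}
The following are equivalent for a board $B$ compatible with $G$.
\begin{enumerate}
\item $B$ is a permutation model for $G$.
\item The supports of the cycles on $B$ are exactly the connected sets.
\item $B$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{enumerate}
When they hold, for every connected $S$ and every $r\in S$ the map $\Theta_r$ is a bijection from the cycles on $B$ with support $S$ to the acyclic orientations of $G[S]$ with unique sink $r$. Moreover, the models of a connected graph are in bijection with its coherent polarizations that have no directed triangle.
\end{theorem}

We will use the following standard passage from cycles to determinants. For a matrix $A$, let $c_A(S)$ be the sum of $\prod_{v\in S}A_{v,\sigma(v)}$ over the cyclic permutations $\sigma$ of $S$.

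\begin{lemma}\label{lem-det}
Let $A$ be a matrix over a field. Then $c_A(S)=\kappa(S)$ for all nonempty $S$ if and only if $\det A_S=\iota(S)$ for all $S$. In particular, a board is a model if and only if its principal minors, computed over $\mathbb{Q}$, are given by $\iota$.
\end{lemma}
\begin{proof}
Whitney's expansion~\cite{Whi} writes the chromatic polynomial $\chi_{G[S]}(q)$ as the sum of $(-1)^{|E'|}q^{k(E')}$ over sets $E'$ of edges of $G[S]$, where $k(E')$ is the number of components of $(S,E')$. Grouping terms by the partition into components, and using the theorem of Greene and Zaslavsky, gives
\begin{equation}\label{eq-chrom}
\chi_{G[S]}(q)=\sum_{\pi}\prod_{T\in\pi}(-1)^{|T|-1}q\,\kappa(T),
\end{equation}
summed over set partitions $\pi$ of $S$. At $q=1$ the left side is $\iota(S)$. Decomposing permutations into cycles gives $\det A_S=\sum_\pi\prod_{T\in\pi}(-1)^{|T|-1}c_A(T)$. The terms for the partition with one block are $(-1)^{|S|-1}\kappa(S)$ and $(-1)^{|S|-1}c_A(S)$, so the claim follows by induction on $|S|$.
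\end{proof}

In Section~\ref{sec-map} we define $\Theta_r$, prove that it is injective and describe its inverse. Section~\ref{sec-nec} derives a coherent polarization from a matrix. Section~\ref{sec-suff} builds a model from a coherent polarization, and proves the two theorems apart from the algorithm, which is in Section~\ref{sec-alg}. Section~\ref{sec-app} contains the consequences for tableaux, the sandpile model and particular classes of graphs, and two open questions.

\section{The map from cycles to orientations}\label{sec-map}

In this section $G$ is connected and has $n$ vertices. To treat a connected subset $S$, apply everything to $G[S]$.

\begin{definition}\label{def-theta}
Let $\sigma$ be a cyclic permutation of $V$ and let $r\in V$. Mark $r$, and visit $\sigma(r),\sigma^2(r),\ldots$, going around the cycle as often as needed. Mark a visited vertex if it is unmarked and has a marked neighbor. When all vertices are marked, direct each edge towards the end that was marked first. The resulting orientation is $\Theta_r(\sigma)$.
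\end{definition}

Since $G$ is connected, each lap marks a new vertex until none is left. The orientation is acyclic, and $r$ is its only sink. Let $t(v)$ be the step at which $v$ is marked, so that $t(r)=0$ and $v=\sigma^{t(v)}(r)$. Once $u$ is marked, each of its neighbors is visited within $n-1$ steps. Hence
\begin{equation}\label{eq-time}
t(u)<t(v)<t(u)+n\qquad\text{whenever an edge is directed from $v$ to $u$.}
\end{equation}

\begin{example}\label{ex-main}
Figure~\ref{fig-ex} shows a diagram with rows $1,2,3$ and columns $4,5,6,7$, and a model for its graph (see Example~\ref{ex-tip}). For the cycle $\sigma=(1,3,6,2,7,4,5)$ and $r=1$, the first lap marks $4$ and $5$, and the second marks $3,6,2,7$. The resulting orientation is the filling shown. There are nine cycles with full support, and nine orientations. This graph is not a cocomparability graph, since $\{1,3,7\}$ is an asteroidal triple, and it is neither chordal nor distance-hereditary.
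\end{example}

\begin{figure}[h]
\[
\begin{array}{c|cccc}
 &4&5&6&7\\\hline
1&\fbox{1}&\fbox{1}& & \\
2&\fbox{0}&\fbox{0}&\fbox{0}&\fbox{1}\\
3& &\fbox{0}&\fbox{1}&
\end{array}
\qquad\qquad
\begin{array}{c|ccccccc}
 &1&2&3&4&5&6&7\\\hline
1&1&1&1&1&1&1&0\\
2&0&1&1&1&1&1&1\\
3&0&0&1&0&1&1&0\\
4&1&1&1&1&1&1&0\\
5&1&1&1&0&1&1&0\\
6&0&1&1&0&0&1&0\\
7&0&1&1&1&1&1&1
\end{array}
\]
\caption{A tableau (left) and a permutation model for the graph of its shape (right).}\label{fig-ex}
\end{figure}

To invert $\Theta_r$ we unroll the orientation periodically, as in the theory of heaps~\cite{Vie} and of toric partial orders~\cite{DMR}. For $\clo=\Theta_r(\sigma)$, let $<_\clo$ be the transitive relation on $V\times\mathbb{Z}$ generated by $(v,i)<_\clo(v,i+1)$, and by
\[
(u,i)<_\clo(v,i)<_\clo(u,i+1)\qquad\text{for each edge directed from $v$ to $u$.}
\]
Write $\bar x=v$ for $x=(v,i)$, and put $\tau(x)=t(v)+in$. Then $\tau$ is a bijection onto $\mathbb{Z}$, and $\bar x=\sigma^{\tau(x)}(r)$. By \eqref{eq-time}, $x<_\clo y$ implies $\tau(x)<\tau(y)$, so $<_\clo$ is a partial order. Elements $x,y$ are comparable whenever $\bar x,\bar y$ are equal or adjacent.

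A closed walk along arcs of a board is a connected union of cycles. Thus (C1) implies that the vertex set of every closed walk is connected in $G$.

\begin{lemma}\label{lem-order}
Let $B$ be compatible with $G$ and satisfy \textup{(C1)}, and let $\sigma$ be a cycle on $B$ with support $V$. If $x$ and $y$ are incomparable in $<_\clo$ and $(\bar y,\bar x)\in B$, then $\tau(y)<\tau(x)$.
\end{lemma}
\begin{proof}
Suppose that $\tau(x)<\tau(y)$. Among the elements $z\le_\clo y$ with $\tau(z)>\tau(x)$, choose the one with $\tau(z)$ least, and choose a chain $z=z_0<_\clo\cdots<_\clo z_m=y$ of generating relations. Put
\[
U=\{\bar p:\tau(x)\le\tau(p)<\tau(z)\},\qquad W=\{\bar z_0,\ldots,\bar z_m\}.
\]
No $p$ in the definition of $U$ satisfies $p\le_\clo y$. If $\bar p$ were equal or adjacent to some $\bar z_j$, then $p$ and $z_j$ would be comparable, and $\tau(p)<\tau(z_j)$ would give $p<_\clo z_j\le_\clo y$. So $U$ and $W$ are anticomplete. Now follow $\sigma$ from $\bar x$ to $\bar z$, then the chain to $\bar y$, and then the arc $(\bar y,\bar x)$. This is a closed walk on $B$ with vertex set $U\cup W$, contradicting (C1).
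\end{proof}

\begin{proposition}\label{prop-inj}
If $B$ is compatible with $G$ and satisfies \textup{(C1)}, then $\Theta_r$ is injective on the cycles on $B$ with support $V$. The cycle $\sigma$ is recovered from $\clo=\Theta_r(\sigma)$ as follows. Add to $<_\clo$ the relation $y<x$ for every incomparable pair with $(\bar y,\bar x)\in B$, and take the transitive closure. This is a linear order, and its consecutive elements $y<x$ satisfy $\bar x=\sigma(\bar y)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-order}, all these relations increase $\tau$. If $\tau(x)=\tau(y)+1$, then $(\bar y,\bar x)=(\bar y,\sigma(\bar y))\in B$, so either $y<_\clo x$ or $y<x$ is one of the added relations. The transitive closure is therefore the linear order given by $\tau$.
\end{proof}

\section{From matrices to polarizations}\label{sec-nec}

The first lemma rests on Jacobi's identity, used in the same way as in~\cite{AV}.

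\begin{lemma}\label{lem-support}
Let $A$ be a matrix over a field with $\det A_S=\iota(S)$ for all $S$. Then the board $B=\{(u,v):A_{uv}\ne0\}$ is compatible with $G$ and satisfies \textup{(C1)} and \textup{(C2)}.
\end{lemma}
\begin{proof}
Compatibility follows from the minors of size at most two. If $S$ induces a path then $c_A(S)=\kappa(S)=1$ by Lemma~\ref{lem-det}, which gives (C2).

Suppose that a cycle on $B$ has support $S=U\cup W$, with $U,W$ nonempty and anticomplete, and pick $u\in U$ and $w\in W$. Let $X$ be a diagonal matrix of indeterminates $x_v$. For $T\subseteq S$ put
\[
f_T=\det(I-X_TA_T)=\sum_{J\subseteq T}\iota(J)\prod_{v\in J}(-x_v),
\]
so that $f_T=f_{T\cap U}f_{T\cap W}$. Let $R=(I-X_SA_S)^{-1}$, a matrix of formal power series. Cramer's rule and Jacobi's identity give
\[
R_{uu}=\frac{f_{S-u}}{f_S},\qquad R_{ww}=\frac{f_{S-w}}{f_S},\qquad R_{uu}R_{ww}-R_{uw}R_{wu}=\frac{f_{S-u-w}}{f_S}.
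\]
Since $f_{S-u}f_{S-w}=f_{S-u-w}f_S$, it follows that $R_{uw}R_{wu}=0$.

However, $R=\sum_m(X_SA_S)^m$ is the generating function of weighted walks on $B$ inside $S$. Let $u=z_0,\ldots,z_m=w$ be a shortest such walk from $u$ to $w$. In any walk of length $m$ from $u$ to $w$, the vertex reached after $i$ steps has directed distance $i$ from $u$. So only one walk contributes to the coefficient of $x_{z_0}\cdots x_{z_{m-1}}$ in $R_{uw}$, and $R_{uw}\ne0$. Likewise $R_{wu}\ne0$. This is impossible in an integral domain.
\end{proof}

Given a polarization, call an induced path $v_0,\ldots,v_m$ \emph{increasing} if $v_{i-1}\prec v_{i+1}$ for $0<i<m$. Paths with $m\le1$ are increasing.

\begin{lemma}\label{lem-induced}
Let $B$ be compatible with $G$ and satisfy \textup{(C1)} and \textup{(C2)}. For $u,w$ at distance two, put $u\prec w$ if $(u,w)\in B$. Then $\prec$ is a coherent polarization with no directed triangle. An induced path $v_0,\ldots,v_m$ is increasing if and only if $(v_0,v_m)\in B$.
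\end{lemma}
\begin{proof}
If $u,v,w$ is an induced path, the cycle given by (C2) uses $(u,w)$ or $(w,u)$, and by compatibility $B$ does not contain both. So $\prec$ is a polarization. By (C1) it has no directed triangle, and
\begin{equation}\label{eq-oneway}
\text{all arcs of $B$ between two anticomplete connected sets point the same way,}
\end{equation}
since two opposite arcs could be completed to a closed walk by paths inside the sets. In particular $\prec$ is coherent.

For the last claim we may assume $m\ge2$. If $(v_0,v_m)\in B$, then \eqref{eq-oneway} for $\{v_0,\ldots,v_{i-1}\}$ and $\{v_{i+1},\ldots,v_m\}$ gives $v_{i-1}\prec v_{i+1}$. Conversely, let the path be increasing. By \eqref{eq-oneway} for $\{v_i\}$ and $\{v_{i+2},\ldots,v_m\}$, there is no arc $(v_j,v_i)$ with $j\ge i+2$. The cycle given by (C2) must get from $v_m$ back to $v_0$, so it uses all the arcs $(v_i,v_{i-1})$. Its remaining arc is $(v_0,v_m)$.
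\end{proof}

\section{From polarizations to permutation models}\label{sec-suff}

In the first three subsections, $G$ is connected and $\prec$ is a coherent polarization of $G$. The reverse of $\prec$ is also coherent, and so is the polarization that $\prec$ induces on any induced subgraph.

\subsection{The board of a polarization}

\begin{lemma}\label{lem-paths}
If one induced path from $u$ to $w$ is increasing, then all of them are.
\end{lemma}
\begin{proof}
We may assume that $u$ and $w$ are distinct and nonadjacent. Let $u=p_0,\ldots,p_m=w$ be an increasing induced path. We claim that if $U\ni u$ and $W\ni w$ are anticomplete and connected, then $u'\prec w'$ for all $u'\in U$ and $w'\in W$ at distance two. The lemma follows by applying this to the two pieces left when an interior vertex is removed from another induced path from $u$ to $w$.

We use induction on $m\ge2$. Suppose $p_1$ has a neighbor $w_1\in W$, as it does when $m=2$. The set $W\cup\{p_2,\ldots,p_m\}$ is connected and anticomplete to $\{u\}$, so $u\prec p_2$ implies $u\prec w_1$. Coherence for $U$ and $W$ now gives the claim. If $p_1$ has no neighbor in $W$, apply the induction hypothesis to $U\cup\{p_1\}$, $W$ and the path $p_1,\ldots,p_m$.
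\end{proof}

Let $B(\prec)$ be the set of pairs $(u,w)$ such that the induced paths from $u$ to $w$ are increasing. This board is compatible with $G$, and reversing $\prec$ transposes it. By Lemma~\ref{lem-paths}, its restriction to a connected set is the board of the polarization induced on that set.

\begin{lemma}\label{lem-poset}
Suppose $\prec$ has no directed triangle. Let $T$ be a set in which any two nonadjacent vertices are at distance two in $G$. Then $\prec$ is a strict partial order on $T$ with incomparability graph $G[T]$, and $B(\prec)$ restricts on $T$ to the board of this poset.
\end{lemma}
\begin{proof}
Only transitivity needs proof. If $x\prec y\prec z$ in $T$, then $x$ and $z$ are distinct, and they are nonadjacent by coherence for $\{y\}$ and $\{x,z\}$. As there is no directed triangle, $x\prec z$.
\end{proof}

\subsection{Tips}

\begin{definition}\label{def-tip}
Let $B$ be compatible with $G$. A vertex $a$ is a \emph{tip} of $B$ if the following hold.
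\begin{itemize}
\item[(T1)] $(w,a)\notin B$ for all $w\notin N[a]$.
\item[(T2)] For $k\in N(a)$ and $w\notin N[a]$, we have $(k,w)\in B$ if and only if $(a,w)\in B$.
\item[(T3)] The restriction of $B$ to $N(a)$ is the board of a poset.
\end{itemize}
\end{definition}

The next lemma does not require $G$ to be connected.

\begin{lemma}\label{lem-tip}
If $a$ is a tip of $B$, and the restriction of $B$ to $V-a$ is a model for $G-a$, then $B$ is a model for $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-det} it suffices to compute $\det B_S$ for $S\ni a$. If $S$ contains no neighbor of $a$, then column $a$ of $B_S$ is a unit vector, so $\det B_S=\det B_{S-a}=\iota(S-a)=\iota(S)$. Otherwise let $k$ be a minimal element of $S\cap N(a)$ in the poset of (T3). Rows $k$ and $a$ of $B_S$ are both $1$ on $S\cap N[a]$, and they agree elsewhere by (T2). Hence $\det B_S=0=\iota(S)$.
\end{proof}

\begin{example}\label{ex-tip}
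A minimal element of a poset is a tip of its board, so Lemma~\ref{lem-tip} recovers the fact that boards of posets are models. The board in Figure~\ref{fig-ex} is that of the poset with relations $1<2<3$, $4<5<6$, $1<6$ and $4<3$, with the tip $7$ added.
\end{example}

The main step is to show that a tip always exists. We begin with the choice of a largest component, a device familiar from the search for simplicial vertices in chordal graphs.

\begin{lemma}\label{lem-exists}
Suppose that $|V|\ge2$ and that $\prec$ has no directed triangle. After possibly reversing $\prec$, the board $B(\prec)$ has a tip $a$ such that $G-a$ is connected. If $G$ is chordal, $a$ can be chosen so that $N(a)$ is a clique.
\end{lemma}
\begin{proof}
If $G$ is complete, any vertex will do. Otherwise choose a vertex $a_0$ and a component $C$ of $G-N[a_0]$ with $|C|$ as large as possible. Let $L\ne\emptyset$ be the set of vertices outside $C$ with a neighbor in $C$, and let $M=V\setminus(C\cup L)$, which contains $a_0$. Every $m\in M$ is adjacent to every $\ell\in L$, since otherwise $C\cup\{\ell\}$ would lie in a component of $G-N[m]$.

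Choose $c\in C$ with a neighbor in $L$. The vertices of $P=M\cup\{c\}$ have a common neighbor, so $P$ is a poset by Lemma~\ref{lem-poset}, and $c$ is comparable with all of $M$. Reversing $\prec$ if necessary, we may assume that some element of $M$ is below $c$. Among such elements choose $a$ with the most elements of $P$ above it. Then $a$ is minimal in $P$. The graph $G-a$ is connected, because $C\cup L$ is connected and $M$ is completely joined to $L$. We prove two properties of $a$.

\medskip\noindent
(i) \emph{If $w$ is at distance two from $a$, then $a\prec w$.}
For $w\in M$ this holds by minimality. Otherwise $w\in C$, and it follows from $a\prec c$ by coherence for $\{a\}$ and $C$.

\medskip\noindent
(ii) \emph{If $k,a,k',w$ is an induced path, then $k\prec k'$.}
The vertices $k,k'$ are nonadjacent and lie in $M\cup L$, so both are in $M$ or both are in $L$. In the first case $w\notin C$ as it is adjacent to $k'$, and $w\notin L$ as it is not adjacent to $a$. So $w\in M$, and $k$ and $w$ are at distance two. By (i) and coherence for $\{k,a\}$ and $\{w\}$ we have $k\prec w$. Coherence for $\{k\}$ and $\{k',w\}$ then gives $k\prec k'$.

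In the second case $w\in C$, since $w$ is adjacent to neither $a$ nor $k$. Let $W$ be the component of $G[C\setminus N(k)]$ containing $w$. As $C$ is connected and meets $N(k)$, some $w'\in W$ is at distance two from $k$. By (i) and coherence for $\{k,a\}$ and $W$ we have $k\prec w'$. Coherence for $\{k\}$ and $W\cup\{k'\}$ then gives $k\prec k'$.

\medskip
We can now check that $a$ is a tip of $B=B(\prec)$. Condition (T3) is Lemma~\ref{lem-poset}. Condition (T1) holds since, by (i), no induced path of length at least two ending at $a$ is increasing.

For (T2), fix $w\notin N[a]$ and an induced path $a,k',v_2,\ldots,v_m=w$. By (i), this path is increasing if and only if $k',v_2,\ldots,v_m$ is. Hence $B_{k'w}=B_{aw}$, and this holds for the second vertex of every induced path from $a$ to $w$. Let $k\ne k'$ be another neighbor of $a$. There are three cases.
\begin{enumerate}
\item If $k$ has a neighbor among $v_2,\ldots,v_m$, let $v_j$ be the last one. Then $a,k,v_j,\ldots,v_m$ is an induced path, so $B_{kw}=B_{aw}$.
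\item If it has none and is adjacent to $k'$, then $k,k',v_2,\ldots,v_m$ is an induced path. We have $k\prec v_2$ by (i) and coherence for $\{a,k\}$ and $\{v_2\}$. So $B_{kw}=B_{k'w}=B_{aw}$.
\item If it has none and is not adjacent to $k'$, then $k,a,k',v_2,\ldots,v_m$ is an induced path, and $k\prec k'$ by (ii). So $B_{kw}=B_{aw}$.
\end{enumerate}

Finally, let $G$ be chordal. Then $L$ is a clique, since two nonadjacent vertices of $L$, together with $a$ and a shortest path between them through $C$, would form an induced cycle of length at least four. Suppose $k\prec k'$ are neighbors of $a$ in $M$. If $z\in P$ satisfies $a\prec z$ but not $k\prec z$, then by transitivity $z$ is incomparable with both $k$ and $k'$, and $a,k,z,k'$ is an induced 4-cycle. So everything above $a$ in $P$, including $c$, is above $k$. Since $k'$ is above $k$ but not above $a$, this contradicts the choice of $a$. Thus $N(a)$ is a clique.
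\end{proof}

Induction on $|V|$, using Lemmas~\ref{lem-tip} and~\ref{lem-exists}, now gives the following.

\begin{proposition}\label{prop-model}
If $\prec$ has no directed triangle, then $B(\prec)$ is a model for $G$. It can be built from a single vertex by adding tips and transposing.
\end{proposition}

\subsection{Directed triangles}

It remains to deal with directed triangles. They play the same role here as in Ghouila-Houri's theorem~\cite{GH} on quasi-transitive orientations. A \emph{split}~\cite{Cun} of $G$ is a partition $V=Y\cup Z$ with $|Y|,|Z|\ge2$, such that the edges between $Y$ and $Z$ are exactly the pairs in $Y_1\times Z_1$, for some nonempty $Y_1\subseteq Y$ and $Z_1\subseteq Z$. Its \emph{pieces} are $G[Y+z]$ and $G[Z+y]$, for any $y\in Y_1$ and $z\in Z_1$. They are connected and smaller than $G$.

\begin{lemma}\label{lem-triangle}
If $\prec$ has a directed triangle, then $G$ has a split.
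\end{lemma}
\begin{proof}
Let $u\prec v\prec w\prec u$. By coherence, no connected set that contains two of these three vertices is anticomplete to the third. In particular, a common neighbor of two of them is adjacent to the third, so the set $K$ of common neighbors of all three is nonempty.

We claim that $u,v,w$ lie in three different components of $G-K$. If not, let $p_0,\ldots,p_m$ be a shortest path in $G-K$ joining two of them, so $m\ge2$. The third vertex is not on this path, and so is adjacent to some $p_i$ with $0<i<m$. It is thus joined to the other two by paths in $G-K$ of lengths $i+1$ and $m-i+1$. Minimality forces $m=2$ and $i=1$. But then $p_1\in K$, a contradiction.

Let $C_u$ and $C_v$ be the components containing $u$ and $v$. Suppose $u'\in C_u$ has a neighbor in $K$. Then $u'$ is at distance two from $v$ and from $w$. Coherence for $C_u$ and $\{v\}$, and for $C_u$ and $\{w\}$, gives $w\prec u'\prec v$. Hence no set $\{v,k,w\}$ with $k\in K$ is anticomplete to $\{u'\}$, that is, $u'$ is adjacent to all of $K$. The same argument applies to $C_v$. So $Y=C_u\cup C_v$ and $Z=V\setminus Y\supseteq K\cup\{w\}$ form a split, with $Z_1=K$.
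\end{proof}

To glue models along a split we use off-diagonal blocks of rank one, as in the work of Hartfiel and Loewy~\cite{HL} on principal minors.

\begin{lemma}\label{lem-glue}
If both pieces of a split of $G$ have models, then so does $G$.
\end{lemma}
\begin{proof}
Write the models for $G[Y+z]$ and $G[Z+y]$, with $z$ last and $y$ first, as
\[
\begin{pmatrix}P&p\\ s^{\mathsf T}&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&q^{\mathsf T}\\ r&Q\end{pmatrix},\qquad\text{and put}\qquad
B=\begin{pmatrix}P&pq^{\mathsf T}\\ rs^{\mathsf T}&Q\end{pmatrix}.
\]
This is a 0/1-matrix. Let $S=S'\cup S''$ with $S'\subseteq Y$ and $S''\subseteq Z$. We may assume both parts are nonempty, and we restrict all blocks to them. Taking a Schur complement when $P$ and $Q$ are invertible proves the polynomial identity
\[
\det B_S=\det P\det Q-\bigl(s^{\mathsf T}\adj(P)\,p\bigr)\bigl(q^{\mathsf T}\adj(Q)\,r\bigr).
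\]
In the first model, $\iota(S'+z)=\det P-s^{\mathsf T}\adj(P)\,p$ and $\iota(S')=\det P$. So $s^{\mathsf T}\adj(P)\,p$ is $1$ if $S'$ is independent and meets $Y_1$, and is $0$ otherwise. The analogous statement holds for $S''$. Therefore $\det B_S$ is $1$ if $S'$ and $S''$ are independent and no edge joins them, and is $0$ otherwise. Now apply Lemma~\ref{lem-det}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm-graphs}]
Condition 1 implies 2 by Lemma~\ref{lem-det}, and 2 implies 3 by Lemmas~\ref{lem-support} and~\ref{lem-induced}. We show that 3 implies 1 by induction on $|V|$. The union of models for the components of $G$ is a model for $G$, so let $G$ be connected. If the polarization has no directed triangle, use Proposition~\ref{prop-model}. Otherwise $G$ has a split by Lemma~\ref{lem-triangle}. Its pieces inherit coherent polarizations and so have models, and Lemma~\ref{lem-glue} applies.
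\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boards}]
Clearly 1 implies 2 and 2 implies 3. Assume 3. By Lemma~\ref{lem-induced}, the restriction of $B$ to a component of $G$ equals $B(\prec)$ for a coherent polarization with no directed triangle, so it is a model for that component by Proposition~\ref{prop-model}. Thus connected sets carry the right number of cycles. Disconnected sets carry none, by (C1). This proves 1.

For a model, $\Theta_r$ is injective by Proposition~\ref{prop-inj}, and it maps between two sets of size $\kappa(S)$, so it is a bijection. Finally, if $G$ is connected, the map $B\mapsto{\prec}$ of Lemma~\ref{lem-induced} and the map ${\prec}\mapsto B(\prec)$ of Proposition~\ref{prop-model} are mutually inverse.
\end{proof}

\section{Recognizing the graphs with a model}\label{sec-alg}

Coherence is a condition on exponentially many pairs of sets, but it reduces to a local one.

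\begin{proposition}\label{prop-local}
A polarization of $G$ is coherent if and only if $G$ has no long hole and the condition of Definition~\ref{def-pol} holds whenever $|U|+|W|\le4$.
\end{proposition}
\begin{proof}
Suppose $G$ has a long hole with vertices $v_i$, indexed cyclically. Give $v_i$ the sign $+$ if $v_{i-1}\prec v_{i+1}$ and $-$ otherwise. Some three vertices have the same sign, and two of these are nonadjacent. Removing those two from the hole leaves two paths that violate coherence.

Conversely, suppose coherence fails only for $|U|+|W|\ge5$. We find a long hole. Choose a violation $u\prec w$, $w'\prec u'$ with $|U|+|W|$ least, and assume by symmetry that $|U|\ge3$. By minimality, $U$ induces a path from $u$ to $u'$, and $W$ a path from $w$ to $w'$. No other pair in $U\times W$ is at distance two, since it would disagree with one of $(u,w)$ and $(u',w')$, and subpaths would give a smaller violation. Let $x$ be a common neighbor of $u,w$, and $x'$ one of $u',w'$.

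If $|W|\ge2$, then the only neighbors of $x$ in $U\cup W$ are $u,w$, and those of $x'$ are $u',w'$. So $U\cup\{x,x'\}$ is a long hole if $x$ and $x'$ are adjacent, and $U\cup W\cup\{x,x'\}$ is one if they are not.

If $|W|=1$, then $|U|\ge4$, and neither $x$ nor $x'$ has a neighbor in the interior of the path $U$. If one of them is adjacent to both $u$ and $u'$, it forms a long hole with $U$. Otherwise $x\ne x'$, and one of $U\cup\{x,x'\}$ and $U\cup\{x,x',w\}$ is a long hole.
\end{proof}

\begin{proof}[Proof of the last statement of Theorem~\ref{thm-graphs}]
There is a long hole if and only if, for some induced path $a,b,c,d$, the ends are joined by a path whose interior avoids $N[b]\cup N[c]$. This can be tested in polynomial time. The remaining conditions in Proposition~\ref{prop-local} amount to $O(|V|^4)$ linear equations over $\mathbb{Z}/2\mathbb{Z}$, with one unknown for each pair at distance two.

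Given a solution, follow the proof of the equivalence. The board $B(\prec)$ is computed from shortest paths, and Lemmas~\ref{lem-triangle} and~\ref{lem-glue} are constructive. A split of a graph with $n$ vertices has pieces with $n_1,n_2\ge3$ vertices, where $(n_1-2)+(n_2-2)=n-2$. So fewer than $n$ splits are made in all.
\end{proof}

\section{Tableaux, the Abelian sandpile model and classes of graphs}\label{sec-app}

\subsection{EW-tableaux of arbitrary shape}

We first recover Theorem~\ref{thm-sss}, with no appeal to the enumeration in~\cite{EW}. The board $B_F$ of \eqref{eq-BF} is compatible with the Ferrers graph. A set $S$ with $|S|\ge2$ is connected if and only if $\min S$ is a row and $\max S$ is a column. The support of any cycle of length at least two on $B_F$ has this property. Conversely, such a set carries the cycle that starts at $\min S$, runs through the columns in increasing order and then through the other rows in decreasing order. By Theorem~\ref{thm-boards}, $B_F$ is a model and $\Theta_0$ is a bijection.

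In a cycle $(0,a_1,\ldots,a_n)$ on $B_F$, each column is adjacent to $0$, and each nonzero row is adjacent to the last column before it. So all vertices are marked in the first lap, and a cell contains a $1$ exactly when its row precedes its column. Hence $\Theta_0=\Psi^{-1}$.

Now let $D$ be any \emph{diagram}, that is, any set of cells in a finite array. Its rows and columns are its \emph{lines}, and its graph joins a row to a column when they share a cell of $D$. An \emph{EW-tableau on $D$ with root $r$} is a 0/1-filling of $D$ with the following properties.
\begin{enumerate}
\item The line $r$ is the only line that is a row without $0$s or a column without $1$s.
\item No rectangle with all four corners in $D$ has $0$s on one diagonal and $1$s on the other.
\end{enumerate}
These say that $r$ is the unique sink and that there is no directed 4-cycle. For a Ferrers diagram rooted at its top row, this is the definition in~\cite{SSS}.

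\begin{corollary}\label{cor-diagram}
The graph of $D$ has a coherent polarization if and only if there is a board $B$ with the following property: for every set $S$ of lines and every $r\in S$, the cycles on $B$ with support $S$ are equinumerous with the EW-tableaux with root $r$ on the subdiagram formed by $S$. In that case $\Theta_r$ is a bijection between them for every connected $S$.
\end{corollary}
\begin{proof}
A shortest directed cycle in an oriented graph has no chord. So if there is no long hole, EW-tableaux are the same as acyclic orientations with a unique sink, and Theorems~\ref{thm-graphs} and~\ref{thm-boards} apply. If there is a long hole $H$, there is no coherent polarization. There is no board either. Indeed, an orientation of an induced subgraph of $H$ that has a sink is acyclic, so the board would restrict to a model for $H$, contrary to Theorem~\ref{thm-graphs} and Proposition~\ref{prop-local}.
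\end{proof}

\subsection{Sandpiles and the chromatic polynomial}

On a connected graph, the map that sends an orientation to its in-degrees at the vertices $v\ne r$ is a bijection from the acyclic orientations with unique sink $r$ to the minimal recurrent configurations of the Abelian sandpile model with sink $r$. This is \cite[Cor.~3]{Sch}, in the form used in~\cite{SSS}. Stanley~\cite{St73} showed that $(-1)^{|V|}\chi_G(-1)$ is the number of all acyclic orientations. Combining these facts with Theorem~\ref{thm-boards} and \eqref{eq-chrom} gives the following.

\begin{corollary}\label{cor-asm}
Let $B$ be a model for a connected graph $G$, and let $r$ be any vertex.
\begin{enumerate}
\item Given a cycle on $B$ with support $V$, place on each $v\ne r$ as many grains as it has neighbors marked after it in Definition~\ref{def-theta}. This is a bijection onto the minimal recurrent configurations with sink $r$.
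\item The permutations $\pi$ of $V$ with $(v,\pi(v))\in B$ for all $v$, counted by their number of cycles, have generating function $(-1)^{|V|}\chi_G(-q)$. In particular, the permanent of $B$ is the number of acyclic orientations of $G$.
\end{enumerate}
\end{corollary}

\subsection{Classes of graphs}

A \emph{directed path graph}~\cite{MW} is the intersection graph of the node sets of a family of directed paths in an oriented tree. Such graphs are chordal.

\begin{proposition}\label{prop-chordal}
A chordal graph has a model if and only if it is a directed path graph.
\end{proposition}
\begin{proof}
Let $G$ be represented by directed paths $P_v$ in a tree $T$. If $u,w$ are nonadjacent with a common neighbor $v$, the path of $T$ that links $P_u$ to $P_w$ lies in $P_v$, and so is directed. Put $u\prec w$ if it leads from $P_u$ to $P_w$. Two anticomplete connected sets are represented in disjoint subtrees, so a single edge of $T$ lies on all the linking paths between them. Hence $\prec$ is coherent.

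For the converse we may assume that $G$ is connected, with model $B$. We show by induction on $|V|$ that there are an oriented tree $T$ and nodes $\alpha(v),\omega(v)$ such that $(u,v)\in B$ if and only if $\omega(v)$ can be reached from $\alpha(u)$ by a directed path. Given this, let $P_v$ be the path from $\alpha(v)$ to $\omega(v)$. If $P_u$ and $P_v$ meet, then both $(u,v)$ and $(v,u)$ are in $B$. If they do not, an edge of $T$ separates them and at most one of these arcs is in $B$. So the paths represent $G$.

The claim is trivial for one vertex. It is invariant under transposition, since we can reverse $T$ and exchange $\alpha$ and $\omega$. By Lemmas~\ref{lem-induced} and~\ref{lem-exists} we may thus assume that $B$ has a tip $a$ such that $K=N(a)$ is a clique and $G-a$ is connected. Take a tree for $G-a$. The paths $P_k$ with $k\in K$ meet pairwise, so by the Helly property their intersection is a nonempty directed path. Let $x$ be its first node. Either $x=\alpha(k)$ for some $k\in K$, or two of the paths enter $x$ along different edges. In both cases a node can be reached from all the $\alpha(k)$ if and only if it can be reached from $x$.

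By (T2), all vertices of $K\cup\{a\}$ have the same row in $B$. For $v\ne a$, this row therefore has a $1$ in column $v$ exactly when $\omega(v)$ can be reached from $x$. Attach a new leaf $\ell$ with an edge directed to $x$, put $\alpha(a)=\omega(a)=\ell$, and redefine $\alpha(k)=\ell$ for $k\in K$. This represents the rows of $K\cup\{a\}$ correctly, and the other rows by (T1).
\end{proof}

\begin{proposition}\label{prop-classes}
Every distance-hereditary graph has a model. A graph of diameter at most two has a model if and only if it is a cocomparability graph. Every graph with a model is perfect.
\end{proposition}
\begin{proof}
A connected distance-hereditary graph with at least four vertices has a pendant vertex or a pair of twins~\cite{BM}, and hence a split. Its pieces are distance-hereditary, and all graphs with at most three vertices are cocomparability graphs. So the first claim follows by induction from Lemma~\ref{lem-glue}. The second follows from Lemmas~\ref{lem-induced} and~\ref{lem-poset} and Example~\ref{ex-tip}.

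The complement of an odd cycle of length at least five has diameter two and is not a cocomparability graph. So a graph with a model contains neither such a complement nor a long hole as an induced subgraph. It is then perfect by the strong perfect graph theorem~\cite{CRST}.
\end{proof}

Our converse results use the requirement, in Definition~\ref{def-model}, that one board serve for all induced subgraphs, as the descent rule does for Ferrers graphs. This requirement cannot simply be dropped. The 5-cycle on $0,1,2,3,4$ has no model. Yet the compatible board whose arcs on nonadjacent pairs are $(0,2)$, $(0,3)$, $(1,3)$ and $(4,2)$ satisfies (C1) and has four cycles of full support, so $\Theta_r$ is a bijection for the whole graph. We have not resolved the following.

\begin{question}
Which connected graphs have a board on which $\Theta_r$ is a bijection for the full vertex set alone?
\end{question}

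\begin{question}
What are the minimal forbidden induced subgraphs for the graphs that have a model? The list contains the long holes, and by Proposition~\ref{prop-chordal} its chordal members are the minimal chordal graphs that are not directed path graphs.
\end{question}

\end{document}
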